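\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Pythagoras Numbers for Ternary Forms with a Given Newton Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Pythagoras number} $\py(P)$ of a lattice polygon $P$ is the largest length of a sum of squares of real polynomials supported on $P$. For the triangle of degree $d\geq 2$ it is the Pythagoras number of ternary forms, recently shown to be $d+1$. We show that $w\leq \py(P)\leq w+2$ for every polygon $P$, where $w$ is the lattice width of $P$. If $P$ is smooth and not a multiple of the standard triangle, we show that $\py(dP)=dw+2$ for all $d\geq 2$. The main tool is a construction of faces of the cone of sums of squares from cycles of rational curves.
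\end{abstract}

\maketitle

\section{Introduction}

The \emph{length} of a sum of squares of real polynomials is the smallest number of squares needed to write it, and the Pythagoras number $\py(3,2d)$ is the largest length of a ternary form of degree $2d$. Choi, Lam and Reznick \cite{CLR} studied the finer problem in which the Newton polytope is prescribed instead of the degree. For a lattice polygon $P\subseteq\R^2$, let $\R[P]$ be the space of real Laurent polynomials with exponents in $P$. We write $\py(P)$ for the least $r$ such that every sum of squares of elements of $\R[P]$ is a sum of $r$ such squares. This is the Pythagoras number of the projective toric surface of $P$. If $\Delta=\conv\{(0,0),(1,0),(0,1)\}$, then dehomogenization gives $\py(d\Delta)=\py(3,2d)$.

The triangles $d\Delta$ are now understood. Hilbert \cite{Hil} proved $\py(3,4)=3$, and Scheiderer \cite{Sch} proved $\py(3,6)=4$ and $\py(3,2d)\geq d+1$. Blekherman, Dunbar and Sinn \cite{BDS} showed that $\py(3,2d)=d+1$ for $d=4,5,6$ and conjectured this for all $d\geq2$. Their conjecture was proved by Zhu, Cui, Wei, Zou and Nie \cite{ZCWZN}.

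Much less is known for other polygons. Exact values are available for surfaces of minimal and almost minimal degree \cite{BPSV,CPSV} and for some special families, such as sufficiently long rectangles \cite{BSSV}. The general upper bound involves the lattice width. For a linear functional $\varphi$ put $\|\varphi\|_P=\max_P\varphi-\min_P\varphi$. The \emph{lattice width} $\lw(P)$ is the minimum of $\|\varphi\|_P$ over nonzero integral $\varphi$. A theorem of Leep gives $\py(P)\leq \lw(P)+2$, see \cite{Sch,BSSV}. In the other direction, one can apply Scheiderer's bound to a copy of $e\Delta$ inside $P$. This loses a constant factor, because a polygon of lattice width $w$ can have area as small as $3w^2/8$.

We prove that the upper bound is correct up to an additive error of at most two for every polygon, and we give a criterion for it to be exact. Let $m_P(\varphi)$ be the smaller of the lattice lengths of the two faces of $P$ on which $\varphi$ is maximal and minimal. A vertex has length $0$.

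\begin{theorem}\label{thm:main}
Let $P$ be a lattice polygon of lattice width $w$. Then $w\leq\py(P)\leq w+2$. More precisely,
\[
\min_\varphi\big(\|\varphi\|_P+\min\{m_P(\varphi),2\}\big)\ \leq\ \py(P)\ \leq\ w+2,
\]
where $\varphi$ ranges over the primitive integral functionals.
\end{theorem}

A polygon is \emph{smooth} if the primitive edge vectors at each vertex form a basis of $\Z^2$.

\begin{corollary}\label{cor:smooth}
Let $P$ be a smooth polygon of lattice width $w$ which is not equivalent to a multiple of $\Delta$. Then $\py(P)\geq w+1$, and $\py(P)=w+2$ if no edge of $P$ has lattice length $1$. In particular,
\[\py(dP)=dw+2\qquad\text{for all } d\geq 2.\]
\end{corollary}

Together with \cite{ZCWZN}, this determines the Pythagoras number of the $d^{th}$ Veronese embedding of every smooth projective toric surface for all $d\geq 2$. The projective plane is the only such surface for which Leep's bound can be improved. Theorem \ref{thm:main} also gives $\py(dP)/d\to\lw(P)$ for every $P$. We do not determine $\py(P)$ exactly for all polygons; the expected answer is stated in Remark \ref{rem:conj}.

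\subsection{Outline of the paper}

Scheiderer's lower bound comes from forms with many real zeros, whose Gram matrix is unique. In Section \ref{sec:rigid} we replace the zeros by an arbitrary functional which is nonnegative on squares. If its kernel satisfies no quadratic relation, we call the kernel \emph{rigid}, and its dimension bounds $\py(P)$ from below. This condition is an analogue of the strong Arnold property for graphs \cite{CdV}, which Laurent and Varvitsiotis \cite{LV} related to low rank matrix completion.

Section \ref{sec:curves} gives two ways to enlarge a rigid subspace when passing from a polygon $Q$ to a larger polygon $P$. The first multiplies by the equation of a line and gains one dimension, in the spirit of a construction of Choi, Dai, Lam and Reznick \cite{CDLR}. The second is the key step. It closes the line to a cycle using part of the toric boundary, and gains two dimensions from a single line. The functional on the cycle is of the Cayley--Bacharach type used by Hilbert \cite{Hil} and Blekherman \cite{Ble}.

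The second construction requires $Q\subseteq\Int P$ and $Q+v\subseteq P$ for a primitive vector $v$. It is known that passing to the interior lattice points lowers the lattice width by exactly two, except for multiples of $\Delta$ \cite{CC,LS}. In Section \ref{sec:polygons} we show that, for polygons which are minimal for their width, the condition $Q+v\subseteq P$ costs nothing more, except for one family of triangles. In Section \ref{sec:proof} we treat these triangles by interleaving the two constructions, and we finish the proof by induction on the width.

\subsection{Notation and Conventions}

In the proofs, lattice polygons are allowed to be points or segments. Two polygons are \emph{equivalent} if they differ by an affine automorphism of $\Z^2$. We write $e_1,e_2$ for the standard basis and $x,y$ for the coordinate functionals. The \emph{height} of a point is its $y$-coordinate, and \emph{row $j$} is the line $y=j$. A point of $P$ whose height is not extreme is interior as soon as $P$ has points strictly to its left and to its right in the same row. A \emph{width direction} is an integral $\varphi\neq 0$ with $\|\varphi\|_P=\lw(P)$. We set
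\[T(a,b,w)=\conv\{(0,0),(w,b),(a,w)\}.\]

For $q=(i,j)$ we write $Z^q=X^iY^j$. If $V$ is a finite dimensional space of real Laurent polynomials, then $V^2$ is the span of all products of two elements of $V$. Multiplication maps are denoted by $\mu$.

\section{Pythagoras Number to Rigid Subspaces}\label{sec:rigid}

In this section we reduce lower bounds for $\py(P)$ to the construction of certain subspaces. A subspace $U\subseteq V$ is \emph{exposed} if there is $L\in(V^2)^*$ with $L(f^2)\geq0$ for all $f\in V$ and with equality exactly for $f\in U$. In that case $L(uf)=0$ for all $u\in U$ and $f\in V$. We call $U$ \emph{rigid} in $V$ if it is exposed and $\mu:\Sym^2U\to V^2$ is injective.

\begin{lemma}\label{lem:bound}
If $U$ is rigid in $\R[P]$, then $\py(P)\geq\dim U$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_r$ be a basis of $U$, and suppose $\sum u_i^2=\sum_{j=1}^s h_j^2$ with $h_j\in\R[P]$. Applying $L$ shows that all $h_j\in U$. By injectivity, $\sum u_i\otimes u_i=\sum h_j\otimes h_j$. Comparing ranks gives $s\geq r$.
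\end{proof}

An exposed subspace of an exposed subspace need not be exposed. For rigid subspaces, a small perturbation repairs this.

\begin{lemma}\label{lem:perturb}
If $V'$ is exposed in $V$ and $U$ is rigid in $V'$, then $V$ has rigid subspaces of dimension $\dim U$ arbitrarily close to $U$.
\end{lemma}

\begin{proof}
Write $V'=U\oplus W'$ and $V=V'\oplus W$. Let $L_1$ expose $V'$ in $V$. Let $L_2$ expose $U$ in $V'$, and extend it arbitrarily to $V^2$. Since $\mu$ is injective on $\Sym^2U$, there is a linear map $B\mapsto L_B\in (V^2)^*$ on symmetric bilinear forms $B$ on $U$ such that $L_B(uu')=B(u,u')$.

Let $M(\epsilon,B)$ be the matrix of the quadratic form $f\mapsto(\epsilon^{-2}L_1+L_2+L_B)(f^2)$ in fixed bases of $U$ and $W'$ and $\epsilon$ times a fixed basis of $W$. Its entries are polynomials in $(\epsilon,B)$. The matrix $M(0,0)$ is the direct sum of zero on $U$ and a positive definite block on $W'\oplus W$. Near $(0,0)$ this block stays positive definite. Its Schur complement vanishes at $(0,0)$, where its derivative with respect to $B$ is the identity. By the implicit function theorem, the Schur complement vanishes at $(\epsilon,B(\epsilon))$ for some $B(\epsilon)\to0$. For small $\epsilon>0$ we obtain an exposed subspace of dimension $\dim U$ which tends to $U$. Injectivity of $\mu$ on the symmetric square is an open condition.
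\end{proof}

Our induction carries one more property. For a primitive $v\in\Z^2$, call $U$ \emph{$v$-free} if there is no $h\neq0$ with $h\in U$ and $Z^vh\in U$. Call $U$ \emph{free} if it is $v$-free for all primitive $v$. For subspaces of a fixed $\R[P]$, each of these conditions is open, and all but finitely many are vacuous. Thus $v$-freeness is preserved in Lemma \ref{lem:perturb}.

\begin{lemma}\label{lem:monotone}
Let $Q\subseteq P$ be lattice polygons and let $U$ be rigid in $\R[Q]$. Then $\R[P]$ has a rigid subspace of the same dimension which is $v$-free whenever $U$ is.
\end{lemma}

\begin{proof}
If $P\neq Q$, choose a vertex $q$ of $P$ outside $Q$. The coefficient of $Z^{2q}$ exposes the span of the other monomials of $\R[P]$. Use Lemma \ref{lem:perturb} and induction on the number of lattice points.
\end{proof}

Freeness guarantees that $U$ can be recovered from its restriction to a single line.

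\begin{lemma}\label{lem:restrict}
Let $U$ be exposed in $\R[Q]$ and $e_1$-free. Then $u\mapsto u(\xi,Y)$ is injective on $U$ for all but finitely many $\xi\in\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
It suffices to show that a basis of $U$ is linearly independent over $\R(X)$. Otherwise $\sum_{j=0}^mX^ju_j=0$ with $u_j\in U$, $u_m\neq0$ and $m\geq1$. For each $i$,
\[\sum_{j\geq i}X^{j-i+1}u_j=-\sum_{j<i}X^{j-i+1}u_j .\]
The left side is supported on $Q+\R_{\geq0}e_1$ and the right side on $Q-\R_{\geq0}e_1$. By convexity, both lie in $\R[Q]$. Put $g=Xu_m+u_{m-1}$. The cases $i=m$ and $i=m-1$ show that $g$ and $Xg$ lie in $\R[Q]$. If $L$ exposes $U$, then $L(g^2)=L(Xg\cdot u_m)+L(g\,u_{m-1})=0$. Hence $g\in U$, and so $Xu_m\in U$. This contradicts $e_1$-freeness.
\end{proof}

\section{Adding a Line or a Cycle}\label{sec:curves}

In this section we enlarge rigid subspaces. Given $\xi\neq0$, we write $t=X-\xi$ and $\rho(f)=f(\xi,Y)$. Both constructions rest on the following lemma.

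\begin{lemma}\label{lem:glue}
Let $U$ be rigid in $\R[Q]$, and let $F\neq 0$ be a finite dimensional space of Laurent polynomials such that $\rho\circ\mu$ is injective on $\Sym^2F$ and on $F\otimes U$. Then $V=t\,\R[Q]\oplus F$ has a rigid subspace $U'$ of dimension $\dim U+\dim F$ with the following properties.
\begin{enumerate}
\item If $\rho(F)\cap\rho(U)=0$, then $U'$ is $e_1$-free.
\item Let $v=(i,j)$ be primitive with $j\neq0$. If $U$ is $v$-free and $\rho(F)$ contains no pair $g,Y^jg$ with $g\neq0$, then $U'$ is $v$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ expose $U$, and let $K=\{\kappa\in F\otimes\R[Q]\mid\mu(\kappa)\in t\,\R[Q]^2\}$. By hypothesis $K\cap(F\otimes U)=0$. Therefore the functional $\kappa\mapsto L(\mu(\kappa)/t)$ on $K$ extends to a functional $\beta$ on $F\otimes\R[Q]$ which vanishes on $F\otimes U$. The bilinear form defined by $L$ is nondegenerate on $\R[Q]/U$. So there is a linear map $\gamma:F\to\R[Q]$ with $\beta(f\otimes h)=L(\gamma(f)h)$.

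For $g\in\R[Q]^2$, $\kappa\in F\otimes\R[Q]$ and $\sigma\in\Sym^2F$, set
\[L'\big(t^2g+t\mu(\kappa)+\mu(\sigma)\big)=L(g)+\beta(\kappa)+L\big(\mu((\gamma\otimes\gamma)\sigma)\big).\]
This is a well defined functional on $V^2$. Indeed, suppose the argument on the left is zero. Applying $\rho$ gives $\sigma=0$. Then $\mu(\kappa)=-tg$, so that $\beta(\kappa)=-L(g)$. For $h\in\R[Q]$ and $f\in F$ we get
\[L'\big((th+f)^2\big)=L\big((h+\gamma(f))^2\big).\]
Hence $L'$ exposes $U'=tU\oplus F'$, where $F'=\{f-t\gamma(f)\mid f\in F\}$.

Consider a quadratic relation on $U'$. Applying $\rho$ shows that its component in $\Sym^2F'$ is zero. Dividing by $t$ and applying $\rho$ again shows that its mixed component is zero. What remains is a relation on $U$, and so it is zero. Thus $U'$ is rigid.

In case (1), the map $\rho$ is injective on $U\oplus F'$. So a basis of $U'$ is independent over $\R(X)$, and $U'$ is $e_1$-free. In case (2), if $h$ and $Z^vh$ lie in $U'$, then $\rho(h)=0$. Both then lie in $tU$, which forces $h=0$.
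\end{proof}

\begin{proposition}\label{prop:line}
Let $v$ be primitive, and let $Q$ and $P$ be lattice polygons with $Q\cup(Q+v)\subseteq P$. Suppose $U$ is rigid in $\R[Q]$, $v$-free, and of dimension $r$. Then $\R[P]$ has a rigid subspace of dimension $r+1$ which is $v'$-free for each $v'\neq\pm v$ for which $U$ is. It can also be chosen $v$-free if the lattice points of $P$ meet at least $r+1$ lines parallel to $v$.
\end{proposition}

\begin{proof}
Take $v=e_1$. By Lemma \ref{lem:monotone} we may enlarge $Q$ to the convex hull of the lattice points of $P\cap(P-e_1)$. Choose $\xi$ as in Lemma \ref{lem:restrict}. The kernel of $\rho$ on $\R[P]$ is $t\,\R[Q]$, and $s=\dim\rho(\R[P])$ is the number of rows that contain lattice points of $P$.

Choose nonzero reals $\eta_1,\dots,\eta_{s-1}$ which impose independent conditions on $\rho(\R[P])$. If $s\geq r+1$, let the first $r$ of them impose independent conditions on $\rho(U)$. The sum of the evaluations at the points $(\xi,\eta_i)$ exposes a subspace $t\,\R[Q]\oplus\R f$ with $\rho(f)\neq0$. If $s\geq r+1$, then $\rho(f)\notin\rho(U)$. Apply Lemma \ref{lem:glue} with $F=\R f$, and then Lemma \ref{lem:perturb}.
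\end{proof}

\begin{example}\label{ex:triangle}
If $Q$ is a point, then $0$ and $\R[Q]$ are free and rigid. Applying Proposition \ref{prop:line} to the inclusions $k\Delta\subseteq(k+1)\Delta$ gives a free rigid subspace of $\R[d\Delta]$ of dimension $d+1$. This recovers Scheiderer's bound.
\end{example}

\begin{proposition}\label{prop:cycle}
Let $v$ be primitive, and let $Q$ and $P$ be lattice polygons such that
\begin{equation}\label{eq:cycle}
\begin{gathered}
Q\subseteq\Int P,\qquad Q+v\subseteq P,\qquad\text{and}\\
\text{each lattice line parallel to $v$ which meets $P$ contains a lattice point of $P$.}
\end{gathered}
\end{equation}
If $\R[Q]$ has a free rigid subspace of dimension $r$, then $\R[P]$ has one of dimension $r+2$.
\end{proposition}

\begin{proof}
Take $v=e_1$. The \emph{left boundary} of $P$ consists of the leftmost points of its horizontal chords. Let $b_0$ be its highest lattice point strictly below $Q$, and let $b_1$ be its lowest lattice point strictly above $Q$. Replace $P$ by the convex hull of $b_0$, $b_1$ and the lattice points of $P$ at heights strictly between theirs. This preserves \eqref{eq:cycle}, and it is harmless by Lemma \ref{lem:monotone}. Translate so that $b_0$ and $b_1$ have heights $0$ and $n$; then $n\geq2$.

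Let $B$ be the set of the other lattice points on the left boundary. The row of any $b\in B$ meets $Q$, so $b+e_1\in P$. Now enlarge $Q$ to the convex hull of all interior lattice points $q$ with $q+e_1\in P$. Let $U$ be free and rigid in $\R[Q]$ of dimension $r$, and choose $\xi$ as in Lemma \ref{lem:restrict}. The map $\rho$ sends $\R[P]$ onto $\R[Y]_{\leq n}$. Its kernel is spanned by $t\,\R[Q]$ and the polynomials $tZ^b$ for $b\in B$. Consequently
\begin{equation}\label{eq:quotient}
\R[P]/t\,\R[Q]\longrightarrow\R[Y]_{\leq n}\times\R^B,\qquad f\longmapsto\big(\rho(f),(f_b)_{b\in B}\big)
\end{equation}
is an isomorphism, where $f_b$ is the coefficient of $Z^b$. Write $\rho(f)=c_0+\dots+c_nY^n$. Then $c_0$ and $c_n$ are nonzero multiples of $f_{b_0}$ and $f_{b_1}$.

We first use the left boundary to join the two ends of the line $X=\xi$. Let $\tau$ be one of its edges, of lattice length $m$. Up to a monomial factor, the part $f_\tau$ of $f$ supported on $\tau$ is a polynomial of degree at most $m$ in one variable $T$. Moreover $f_\tau^2$ is the part of $f^2$ supported on $2\tau$. Require $f_\tau$ to vanish at $T=1,\dots,m$ for each edge except the highest, and at $T=1,\dots,m-1$ for the highest edge. These conditions define a subspace $V_1$, which is exposed by a sum of evaluations.

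The conditions express the $f_b$ with $b\in B$ as linear functions of $c_0$ and $c_n$, and leave $c_0,c_n$ arbitrary. By \eqref{eq:quotient}, the map $\rho:V_1\to\R[Y]_{\leq n}$ is onto with kernel $t\,\R[Q]$. On the highest edge, $f_\tau$ is a fixed polynomial times $\alpha c_0+\alpha'c_nT$, where $\alpha,\alpha'$ are nonzero constants. Hence, for $f\in V_1$, each of $c_0^2$, $c_0c_n$ and $c_n^2$ is a linear function of $f^2$.

Next let $p_1=(Y-1)\cdots(Y-n)$. Lagrange interpolation of $\rho(f)-c_np_1$ gives nonzero constants $\lambda_i$ with
\[c_0-p_1(0)c_n=\sum_{i=1}^n\lambda_if(\xi,i).\]
By the previous paragraph there is a functional $L$ on $V_1^2$ with
\[L(f^2)=n\sum_{i=1}^n\lambda_i^2f(\xi,i)^2-\big(c_0-p_1(0)c_n\big)^2.\]
By the Cauchy--Schwarz inequality $L(f^2)\geq0$, with equality exactly when all $\lambda_if(\xi,i)$ are equal. So $L$ exposes $t\,\R[Q]\oplus F$ in $V_1$, where $\rho$ maps $F$ isomorphically onto the span of $p_1$ and a polynomial $p_2$ with $p_2(i)=1/\lambda_i$. In particular $p_1$ and $p_2$ are coprime.

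It follows that $p_1^2,p_1p_2,p_2^2$ are independent. Also, a relation $p_1\rho(u)+p_2\rho(u')=0$ with $u,u'\in U$ forces $p_1\mid\rho(u')$. As $\deg\rho(u')<n$, we get $u'=0$ and then $u=0$. So Lemma \ref{lem:glue} applies.

It remains to check the two freeness conditions. An element of $\rho(F)$ with $c_0=c_n=0$ has degree less than $n$ and vanishes at $1,\dots,n$, so it is zero. Thus $\rho(F)\cap\rho(U)=0$. If $\rho(F)$ were spanned by $g$ and $Y^jg$, then $g$ would be a monomial by coprimality. Then $p_1$ would be a binomial with $n\geq2$ positive roots, which is impossible. Two applications of Lemma \ref{lem:perturb} finish the proof.
\end{proof}

\section{Minimal Polygons}\label{sec:polygons}

In this section we find the polygons $Q$ to which Proposition \ref{prop:cycle} will be applied. We start with the standard reduction of a lattice basis in rank two.

\begin{lemma}\label{lem:gauss}
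Suppose $\|y\|_P=w$. Each of the following implies $\lw(P)=w$.
\begin{enumerate}
\item $\|x+jy\|_P\geq w$ for all $j\in\Z$.
\item $\|x\|_P=w$ and $\|x\pm y\|_P\geq w$.
\item $\|x\|_P=\|x-y\|_P=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), and let $\varphi=kx+ly$ with $k\geq2$. Choose $j$ with $|l-kj|\leq k/2$. Then $\|\varphi\|_P\geq k\|x+jy\|_P-kw/2\geq w$. Condition (2) implies (1) because $\|x+jy\|_P$ is convex in $j$. Condition (3) implies (2) because $\|x+y\|_P\geq2\|x\|_P-\|x-y\|_P$.
\end{proof}

For example, $T(a,b,w)$ has lattice width $w$ whenever $a,b\geq0$ and $a+b\leq w$.

A lattice polygon is \emph{minimal} if every proper lattice subpolygon has smaller lattice width. These polygons were classified by Cools and Lemmens \cite{CL}. We need only the following part of their classification, and we include a proof.

\begin{lemma}[See \cite{CL}]\label{lem:minimal}
Let $P$ be minimal of lattice width $w\geq2$. Up to equivalence, $P$ lies in $[0,w]^2$, and one of the following holds.
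\begin{enumerate}
\item $P=T(a,b,w)$ with $0\leq a\leq b$, $b\geq1$ and $a+b<w$.
\item $P$ is a quadrilateral with one vertex in the relative interior of each side of the square, and $\|x\pm y\|_P\geq w+1$.
\item $\|x-y\|_P=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a width direction. Let $q$ be a vertex such that the convex hull $P'$ of the other lattice points still has $\|y\|_{P'}=w$. Such a vertex exists since $P$ has at least three. By minimality and Lemma \ref{lem:gauss}, some $\varphi=x+jy$ has $\|\varphi\|_{P'}<w$. Then $\varphi(q)\notin\varphi(P')$, say $\varphi(q)>\max_{P'}\varphi$. The row of $q$ meets $P'$, so $q-e_1$ lies in $P$ and hence in $P'$. Therefore $\|\varphi\|_P=\|\varphi\|_{P'}+1=w$. After a change of coordinates, $P$ lies in $[0,w]^2$.

If $x+y$ or $x-y$ is a width direction, then (3) holds after a reflection. Otherwise, by convexity, $x+jy$ is a width direction only for $j=0$. The argument above then shows that every vertex is the only point of $P$ on some side of the square. If no vertex is a corner, we get (2). If one is a corner, we may take it to be $(0,0)$, and $P=T(a,b,w)$ with $a\leq b$. The inequalities $\|x\pm y\|_P>w$ give (1).
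\end{proof}

The next lemma lets us check the condition $q+e_1\in P$ in two rows only.

\begin{lemma}\label{lem:rows}
Let the heights of $P$ range over $[0,w]$, and let
\begin{equation}\label{eq:Q}
Q=\conv\{q\in\Z^2\cap\Int P\mid q+e_1\in P\}.
\end{equation}
Suppose that $Q$ meets rows $1$ and $w-1$. Then \eqref{eq:cycle} holds with $v=e_1$. Moreover, let $\varphi=x+jy$ with $j\in\Z$, and let $q\in P$ be a lattice point with $0<y(q)<w$. If $q$ maximizes $\varphi$ on $P$, then $q-e_1\in Q$. If $q$ minimizes $\varphi$ on $P$, then $q+e_1\in Q$.
\end{lemma}

\begin{proof}
Each of the rows $1,\dots,w-1$ contains a real point $z\in Q$. The segment $[z,z+e_1]$ lies in $P$ and contains a lattice point, which gives \eqref{eq:cycle}. Take $z$ in the row of $q$. If $q$ is a maximizer, then $q-e_1\in[z,q)$. If $q$ is a minimizer, then $\varphi(z)\geq\varphi(q)+1$, so that $q+e_1\in(q,z]$. In both cases the point is interior and its right neighbor lies in $P$.
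\end{proof}

\begin{proposition}\label{prop:reduce}
Let $P$ be minimal of lattice width $w\geq2$. Then either $P$ is equivalent to $T(a,b,a+b)$ with $0\leq a<b$, or there are a primitive vector $v$ and a lattice polygon $Q$ of lattice width $w-2$ which satisfy \eqref{eq:cycle}.
\end{proposition}

\begin{proof}
We go through the cases of Lemma \ref{lem:minimal}.

\emph{Case (1).} In row $j$, the left end of $P$ is at $x=aj/w$. The right end is at $x=wj/b$ if $j\leq b$, and at $x=a+(w-j)(w-a)/(w-b)$ if $j\geq b$. Put
\[Q=\conv\{(1,1),\,(w-1,b),\,(a'+1,w-1)\}=T(a',b-1,w-2)+(1,1),\]
with $a'$ and $v$ as follows:
\[
\begin{array}{c|c|c}
 & a' & v\\ \hline
a\geq1,\ 2b\leq w & a-1 & e_1\\
a=0 & 0 & -e_1\\
a\geq1,\ 2b>w & a & -(1,1)
\end{array}
\]
Then $\lw(Q)=w-2$. The formulas for the row ends show that the vertices of $Q$ are interior and that their translates by $v$ lie in $P$. In the third line this uses $a<b\leq w-2$ and $w(b-1)/b>w-2$.

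Every lattice line parallel to $v$ which meets $Q$ or supports $P$ contains a lattice point of $P$. In the first two lines of the table there are no other lines to check. In the third there is only $x-y=a+1-w$, which contains $(a,w-1)$.

\emph{Case (2).} Let $S,E,N,W$ be the vertices on the bottom, right, top and left sides. Call a vertex \emph{sharp} if both of its edges make an angle of at most $45^\circ$ with the normal to its side. After a symmetry of the square, either $E$ is sharp or no vertex is. Define $Q$ by \eqref{eq:Q}.

The point $S+e_2$ is interior. If the edge $SE$ has slope at most $1$, then $S+e_2\in Q$. Otherwise $E$ is not sharp, so $S$ is not sharp. Then $SW$ has slope less than $1$ in absolute value, and $S+e_2-e_1\in Q$. In the same way $Q$ contains $N-e_2$ or $N-e_2-e_1$. By Lemma \ref{lem:rows}, \eqref{eq:cycle} holds, and $Q$ contains $E-e_1$ and $W+e_1$.

Hence $\|x\|_Q=\|y\|_Q=w-2$. In passing from a vertex of $P$ to the corresponding point of $Q$, each of $x+y$ and $x-y$ changes by an amount between $-2$ and $1$. So $\|x\pm y\|_Q\geq(w+1)-3$, and $\lw(Q)=w-2$ by Lemma \ref{lem:gauss}.

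\emph{Case (3).} Let $\ell=\max_P(x-y)$. Then $P$ lies in
\[H=\{0\leq x\leq w,\quad 0\leq y\leq w,\quad\ell-w\leq x-y\leq\ell\}\]
and attains equality in all six inequalities. If $\ell\in\{0,w\}$, then $P=H$ is equivalent to $T(0,w,w)$. Otherwise $H$ is a hexagon with corners
\[C_0=(0,0),\ \ C_1=(\ell,0),\ \ C_2=(w,w-\ell),\ \ C_3=(w,w),\ \ C_4=(\ell,w),\ \ C_5=(0,w-\ell).\]
The equivalences that permute $\pm x,\pm y,\pm(x-y)$ realize every dihedral relabeling of the corners, possibly exchanging $\ell$ and $w-\ell$. The reflection swapping $C_0$ and $C_2$ does exchange them. The reflection swapping $C_0$ and $C_4$ is $\sigma(x,y)=(x-y+w-\ell,w-y)$, and its linear part fixes $e_1$.

If $P$ contains $C_0$, $C_2$ and $C_4$, then $P=T(\ell,w-\ell,w)$ by minimality, and we are done unless $2\ell=w$. We may therefore assume one of the following:
\begin{itemize}
\item $P$ contains no corner;
\item $C_2\in P$ and $C_0,C_4\notin P$;
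\item $C_0,C_2\in P$, $C_4\notin P$ and $2\ell\geq w$;
\item $C_0,C_2,C_4\in P$ and $2\ell=w$.
\end{itemize}
In each case $x$ and $x-y$ attain their maxima on $P$ at lattice points of height strictly between $0$ and $w$. Define $Q$ by \eqref{eq:Q}. We claim that $Q$ meets row $1$, and that $(1,1)\in Q$ if $C_0\in P$.

Suppose $C_0\notin P$, and let $(s,0)$ be a lattice point of $P$. Join it to a lattice point minimizing $x$ and to a lattice point maximizing $x-y$, both of positive height. We see that row $1$ of $P$ has a point with $x<s$ and a point with $x\geq s+1$. So $(s,1)\in Q$. Suppose instead that $C_0\in P$. Join $C_0$ to a lattice point minimizing $x-y$ and to $C_2$. We see that row $1$ has a point with $x<1$ and a point with $x=w/(w-\ell)\geq2$. So $(1,1)\in Q$, which proves the claim.

The same argument applies to $\sigma(P)$. It shows that $Q$ meets row $w-1$, and that $(\ell,w-1)\in Q$ if $C_4\in P$. By Lemma \ref{lem:rows}, \eqref{eq:cycle} holds. The same lemma gives a point of $Q$ at lattice distance one from each of the four nonhorizontal sides of $H$, unless $P$ meets that side only in $C_0$ or only in $C_4$. In those cases $(1,1)$ or $(\ell,w-1)$ is such a point. Thus $\|x\|_Q=\|y\|_Q=\|x-y\|_Q=w-2$, and $\lw(Q)=w-2$.
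\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first treat the triangles left over from Proposition \ref{prop:reduce}. We then prove the bound $\py(P)\geq w$, and finally we use the edges of $P$ to gain up to two more dimensions.

\subsection{The remaining triangles}

\begin{lemma}\label{lem:triangles}
Let $0\leq a<b$ and $w=a+b$. Then $\R[T(a,b,w)]$ has a free rigid subspace of dimension $w$.
\end{lemma}

\begin{proof}
Write $T=T(a,b,w)$. If $a=0$, then $T$ contains a copy of $(w-1)\Delta$, and we use Example \ref{ex:triangle} and Lemma \ref{lem:monotone}. Let $a\geq1$ and $c=a^2+ab+b^2$. The triangle is given by $wx\geq ay$, $bx\leq wy$ and $ax+by\leq c$.

For $1\leq k\leq b-1$ put $l_k=\lfloor ka/b\rfloor+1$. Then
\[l_1=1,\qquad l_{b-1}=a,\qquad l_{k+1}-l_k\in\{0,1\},\qquad ka<bl_k\leq ka+b.\]
Let $Q_k$ be the convex hull of the lattice points which satisfy
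\begin{gather*}
k+1\leq y\leq w-l_k,\qquad x\geq l_k,\qquad wx>a(y+l_k-1),\\
b(x+k)\leq wy,\qquad a(x+k)+by\leq c.
\end{gather*}
Substitution, using $ka<bl_k\leq ka+b$ and $l_k\leq a$, shows that $Q_k$ contains
\[S_k=(l_k,k+1)\qquad\text{and}\qquad N_k=(a,w-l_k).\]
So $Q_k$ meets exactly $r_k=w-k-l_k$ integral rows. We show by descending induction that $\R[Q_k]$ has a free rigid subspace of dimension $r_k$. Since $r_{b-1}=1$, the case $k=b-1$ follows from Lemma \ref{lem:monotone} applied to a point.

Let $k<b-1$. The inequalities show that $Q_{k+1}$ and $Q_{k+1}+e_1$ lie in $Q_k$. The polygon $Q_{k+1}$ meets all integral rows of $Q_k$ except the lowest and possibly the highest. Hence each of the $r_k$ rows contains a lattice point of $Q_k$. If $l_{k+1}=l_k$, then $r_k=r_{k+1}+1$ and we apply Proposition \ref{prop:line}.

If $l_{k+1}=l_k+1$, then $r_k=r_{k+1}+2$. To apply Proposition \ref{prop:cycle}, we must show that each lattice point $q=(x,y)$ of $Q_{k+1}$ is interior to $Q_k$. Its height is not extreme and $q+e_1\in Q_k$, so it is enough to find a point of $Q_k$ strictly to its left. If $x>a$, the segment from $S_k$ to $N_k$ provides one. If $x\leq a$, then $q+e_2$ satisfies the inequalities of $Q_k$; the last one holds because both coordinates are at most those of $N_k$. Since $x>l_k$, the segment from $S_k$ to $q+e_2$ provides the point. This completes the induction.

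Finally, the inequalities give $Q_1\subseteq\Int T$ and $Q_1+e_1\subseteq T$. The polygon $Q_1$ meets rows $2,\dots,w-1$, and $(1,1)\in T$, so \eqref{eq:cycle} holds. Proposition \ref{prop:cycle} yields a free rigid subspace of dimension $r_1+2=w$.
\end{proof}

\subsection{Induction on the width}

\begin{proposition}\label{prop:width}
If $P$ is a lattice polygon of lattice width $w$, then $\R[P]$ has a free rigid subspace of dimension $w$.
\end{proposition}

\begin{proof}
For $w\leq1$, apply Lemma \ref{lem:monotone} to a point of $P$. For $w\geq2$, the same lemma allows us to assume that $P$ is minimal. By Proposition \ref{prop:reduce}, either Lemma \ref{lem:triangles} applies, or the claim follows from Proposition \ref{prop:cycle} and the case of width $w-2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We recall the known argument for the upper bound. Place $P$ in $\{x\geq0,\ 0\leq y\leq w\}$. A sum of squares $f$ of elements of $\R[P]$ can be written as $\mathbf{y}^\top A\,\mathbf{y}$. Here $\mathbf y=(1,Y,\dots,Y^w)^\top$, and $A$ is a symmetric matrix over $\R[X]$ which is positive semidefinite at each real $X$. Any such matrix of size $n$ equals $G^\top G$ for an $(n+1)\times n$ matrix $G$ over $\R[X]$, by work of Leep and \cite{BPSV}; see also \cite{HS}. So $f$ is a sum of $w+2$ squares. The summands lie in $\R[P]$, because the Newton polygon of $\sum g_i^2$ contains twice that of each $g_i$.

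Let $r$ be the minimum in the statement, so that $w\leq r\leq w+2$. If $r=w$, then Proposition \ref{prop:width} and Lemma \ref{lem:bound} apply. Assume $r>w$. Choose coordinates such that $y$ is a width direction, $\|x\|_P\leq\|x+jy\|_P$ for all integers $j$, and $\|x-y\|_P\leq\|x+y\|_P$. Put
\[(\varphi_1,\varphi_2,\varphi_3)=(y,x,x-y),\qquad(v_1,v_2,v_3)=(e_1,e_2,e_1+e_2),\qquad k_i=\max\{0,r-\|\varphi_i\|_P\}.\]
Then $2\geq k_1\geq k_2\geq k_3$ and $k_i\leq m_P(\varphi_i)$. Shortening both edges parallel to $v_i$ by $k_i$, we obtain a lattice polygon $Q$ with
\[P=Q+k_1[0,v_1]+k_2[0,v_2]+k_3[0,v_3].\]
Let $n=r-k_1-k_2-k_3$. Since $\varphi_i(v_i)=0$ and $|\varphi_i(v_j)|=1$ for $j\neq i$, we have $\|\varphi_i\|_Q=n$ whenever $k_i>0$. It follows that $\lw(Q)=n$: use part (1) of Lemma \ref{lem:gauss} if $k_2=0$, part (2) if $k_2>k_3=0$, and part (3) if $k_3>0$.

By Proposition \ref{prop:width}, $\R[Q]$ has a free rigid subspace of dimension $n$. Add the unit segments to $Q$ one at a time, in the order $i=1,2,3$, and apply Proposition \ref{prop:line} at each step. We check that the subspace is $v_i$-free each time that $[0,v_i]$ is added. This is clear the first time, since only other directions have been used. At that moment the dimension of the subspace and the $\varphi_i$-width of the polygon are both $n_i=n+\sum_{j<i}k_j$. After the segment is added, the lattice points meet all $n_i+1$ lattice lines parallel to $v_i$ which intersect the polygon. So the new subspace can be chosen $v_i$-free, as needed if $k_i=2$. We end with a rigid subspace of $\R[P]$ of dimension $r$, and Lemma \ref{lem:bound} gives $\py(P)\geq r$.
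\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Suppose $m_P(\varphi)=0$. After changing the sign of $\varphi$ if necessary, its minimum is attained only at a vertex. Place this vertex at the origin, with its edges along the positive axes. Both coefficients of $\varphi$ are then positive integers, so $P\subseteq\|\varphi\|_P\,\Delta$.

If $\|\varphi\|_P=w$, then $\|x\|_P,\|y\|_P\geq w$ forces $P=w\Delta$, which is excluded. So every width direction has $m_P\geq1$, and Theorem \ref{thm:main} gives $\py(P)\geq w+1$.

Now assume that no edge has length $1$, so that every width direction has $m_P\geq2$. Suppose $m_P(\varphi)=0$ and $\|\varphi\|_P=w+1$. The lines $x=w$ and $y=w$ meet $(w+1)\Delta$ in segments of length $1$, so neither $x$ nor $y$ is a width direction. This forces $P=(w+1)\Delta$, which is again excluded. Hence $m_P(\varphi)\geq2$ whenever $\|\varphi\|_P\leq w+1$, and the two bounds in Theorem \ref{thm:main} agree.
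\end{proof}

\begin{remark}\label{rem:conj}
The value $w+2$ is not always attained. Let $\Upsilon_d=\conv\{(-1,-1),(d,0),(0,d)\}$. Then $\py=w+1$ for $d\Delta$ and $\Upsilon_d$ with $d\geq2$, and for $2\Upsilon_1$. The lower bounds follow from Example \ref{ex:triangle} and Proposition \ref{prop:cycle}. The upper bound for $d\Delta$ is \cite{ZCWZN}. The polygon $\Upsilon_d$ has one more lattice point than $d\Delta$, and after an orthogonal change of the summands only one of them involves this point. Sums of squares on $2\Upsilon_1$ lift to quaternary quartics, for which five squares suffice \cite{Sch}.

We conjecture that $\py(P)=w+2$ for all other two-dimensional lattice polygons. The same exceptions appear in a conjecture of Castryck, Cools, Demeyer and Lemmens on linear syzygies of toric surfaces \cite{CCDL}. A first step would be to raise the dimension in Lemma \ref{lem:triangles} to $w+1$. The arguments above would then give $\py(P)\geq w+1$ for all $P$, and would remove the condition on edge lengths from Corollary \ref{cor:smooth}.
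\end{remark}

\end{document}
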